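\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\mN}{\mathbb{N}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mg}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\osp}{\mathfrak{osp}(m|2n)}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\eu}{eu}

\begin{document}
\title{The tensor product of the super spinor space with an arbitrary finite dimensional simple $\osp$-module}
\author{Claude}
\date{Autonomous unpublished manuscript}
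\maketitle

\begin{abstract}
The tensor product of the spinor representation of $\osp$ with a finite dimensional simple module is decomposed into indecomposable summands, for all $m,n\ge1$ and all highest weights. Each summand has a simple socle, and these socles are listed by a multiplicity free Pieri rule. All composition multiplicities of the tensor product are calculated; they are zero or powers of two. A necessary and sufficient condition on the highest weight for complete reducibility follows.
\end{abstract}

\section{Introduction}

For $\mathfrak{so}(m)$ and $\mathfrak{sp}(2n)$, the tensor product of a spinor module with a finite dimensional simple module is completely reducible and multiplicity free; see \cite{BHL} for the symplectic case. Coulembier \cite{Co} studied the corresponding problem for the spinor space $\mS$ of $\osp$, with a view to invariant differential operators in superspace. With $K_\lambda$ the simple module of highest weight $\lambda$, he decomposed $\mS\otimes K_\lambda$ for $\lambda=k\epsilon_1$ and, in his main theorem, for $\lambda=k_1\epsilon_1+\dots+k_l\epsilon_l$ with integers $k_i>n$ (and $l\ne m/2-1$). He also found that complete reducibility can fail. For $\lambda=k\epsilon_1$ and $m>2$ the composition series was completed in \cite{CDB}. Tensor products for $\mathfrak{osp}(1|2n)$ are studied in \cite{FGG}, and the simple highest weight modules with bounded weight multiplicities are classified in \cite{GG}. We know of no earlier result for general $\lambda$ when $m>1$.

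In this paper $K_\lambda$ is any finite dimensional simple module. We determine the composition factors of $\mS\otimes K_\lambda$ (Theorem \ref{mult}), its decomposition into indecomposable modules (Theorem \ref{main}) and the cases where it is completely reducible (Theorem \ref{crit}). The last result is short to state. If $\lambda$ has a non-integer coordinate, the tensor product is completely reducible. Otherwise, after a twist by the outer automorphism if necessary, write $\lambda+\rho=\sum a_i\epsilon_i+\sum b_j\delta_j$ and let $B$ be the set of those $b_j$ for which $-b_j$ is not among the $a_i$. Then
\[
\mS\otimes K_\lambda\mbox{ is completely reducible}\iff\mbox{every $a_i$ with $0\le a_i<\max B$ lies in $B$.}
\]

We work with projective modules instead of constructing primitive vectors, and several ingredients come from elsewhere. For finite dimensional modules, the characters of the projective covers and their construction by translation functors are due to Gruson and Serganova \cite{GS}. We need the same result for a category of infinite dimensional modules and prove both cases together. Dotted cup diagrams were used for $\osp$ by Ehrig and Stroppel \cite{ES}. Theorem \ref{main} is modelled on the description of projective functors on simple modules by Brundan and Stroppel \cite[Theorem 4.11]{BS}, see also \cite{HNS}. Those results concern tensoring with finite dimensional modules. The new observation is that tensoring with $\mS$, from one block to another, is also described by a single planar diagram.

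The paper is organized as follows. Section \ref{secCat} introduces the two categories and settles the non-integral case. Section \ref{secDiag} labels their simple modules by diagrams. In Section \ref{secChar} the tensor product is calculated on characters, and in Section \ref{secProj} the projective covers are determined. The main results are proved in Section \ref{secDec}, and Section \ref{secCon} lists what remains open.

\section{The spinor space and two categories of representations}
\label{secCat}

Let $\mg=\osp$ with $m,n\ge1$, and put $d=\lfloor m/2\rfloor$, $\iota=m/2-d$ and $\mN=\{0,1,\dots\}$. As in \cite{Co} we take the roots $\epsilon_i\pm\delta_j$ to be positive, so that
\[
\rho=\sum_{i=1}^d(\tfrac m2-n-i)\epsilon_i+\sum_{j=1}^n(n+1-\iota-j)\delta_j .
\]
The form is normalized by $(\epsilon_i,\epsilon_i)=1=-(\delta_j,\delta_j)$. We write $(a|b)=\sum a_i\epsilon_i+\sum b_j\delta_j$ and call $\lambda+\rho$ the \emph{shifted highest weight} of the Verma module $\Delta(\lambda)$ and of its simple quotient $K_\lambda$. The natural module is $V$.

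The spinor space $\mS$ has highest weight $\omega=(\hf,\dots,\hf|-\hf,\dots,-\hf)$ and character
\[
\ch\mS=\prod_{i}(x_i^{1/2}+x_i^{-1/2})\Big/\prod_{j}(y_j^{1/2}-y_j^{-1/2}),\qquad x_i=e^{\epsilon_i},\quad y_j=e^{\delta_j}.
\]
Such quotients are always expanded in the direction of the negative roots. For odd $m$ the module $\mS$ is simple. For even $m$ it is the sum of two simple modules $\mS^\pm$, with weights in different cosets of the root lattice, see \cite[Section 6]{Co}.

We work in the category $\cO$ and ignore changes of parity. Its modules have finite length, its simple modules have no self-extensions, and its duality fixes simple modules and respects tensor products. In particular $V\otimes K_\lambda$ and $\mS\otimes K_\lambda$ are self-dual. The first lemma is essentially \cite[Lemma 2]{Co}.

\begin{lemma}\label{prim}
Let $X$ be $V$ or $\mS$, and let $L$ be simple with highest weight $\lambda$ for some positive system. The primitive vectors of weight $\mu$ in $X\otimes L$ form a space of dimension at most $\dim X_{\mu-\lambda}\le1$.
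\end{lemma}
\begin{proof}
Write a non-zero primitive vector as $\sum u_\nu\otimes v_\nu$, where $u_\nu$ spans $X_\nu$. If $\nu$ is minimal with $v_\nu\ne0$, then $v_\nu$ is primitive, so $\nu=\mu-\lambda$. Hence taking the component $v_{\mu-\lambda}$ is injective.
\end{proof}

We define two categories $\cF$ and $\cB$ at the same time, and $\cC$ stands for either of them. Let $W$ be the product of the Weyl group of $\mathfrak{so}(m)$ with the Weyl group of type $C_n$ for $\cF$, and with that of type $D_n$ for $\cB$. A weight $\xi=(a|b)$ is \emph{strictly dominant} if $a$ is the shifted highest weight of a finite dimensional $\mathfrak{so}(m)$-module, $b\in\mZ^n\cup(\hf+\mZ)^n$, and
\begin{equation}\label{dom}
b_1>\dots>b_n>0\quad\mbox{for }\cF,\qquad\quad b_1>\dots>b_{n-1}>|b_n|\quad\mbox{for }\cB .
\end{equation}
For such $\xi$ put $E_\xi=\sum_{w\in W}{\rm sgn}(w)e^{w\xi}$. These sums are orthonormal for the pairing $\langle\sum u_\xi e^\xi,\sum v_\xi e^\xi\rangle=|W|^{-1}\sum u_\xi v_\xi$.

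If $(a|b)$ is strictly dominant for $\cF$, then
\begin{equation}\label{pieri}
\ch\mS\cdot E_{(a|b)}=\sum E_{(a'|b')},
\end{equation}
where the sum is over the strictly dominant weights for $\cB$ with
\[
a_i'=a_i\pm\hf,\qquad b_j'\in b_j+\hf+\mZ,\qquad b_1>b_1'>b_2>\dots>b_n>|b_n'| .
\]
In the variables $x_i$ this is the usual rule for a minuscule module. In the variables $y_j$, divide the $j$-th column of $\det(y_j^{b_i}-y_j^{-b_i})$ by $y_j^{1/2}-y_j^{-1/2}$, subtract from each row the next one, and expand.

Put $D_0=\prod(e^{\alpha/2}-e^{-\alpha/2})$ and $D_1=\prod(e^{\beta/2}+e^{-\beta/2})$, with products over the even and the odd positive roots respectively. A \emph{type} is a simple highest weight $\mg_0$-module $F$ whose $\rho_0$-shifted highest weight $\eta$ is strictly dominant, with $\delta$-coordinates in $\mZ$ for $\cF$ and in $\hf+\mZ$ for $\cB$. The weight $\eta$ is regular and dominant for its integral Weyl group $W$, so $D_0\ch F=E_\eta$, see \cite{KW}. Different types are not linked, so there are no extensions between types in the category $\cO$ of $\mg_0$.

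\begin{definition}
The category $\cC$ consists of the modules in $\cO$ whose restriction to $\mg_0$ is a direct sum of types.
\end{definition}

Thus $\cF$ is the category of finite dimensional weight modules. Both categories are closed under duality and $V\otimes-$, and \eqref{pieri} shows that $\mS\otimes-$ maps $\cF$ to $\cB$. The induced modules $\Ind F=\Ind_{\mg_0}^{\mg}F$ are projective in $\cC$. Hence each simple module $L$ has a projective cover $P_L$, and tensoring with $V$ or $\mS$ preserves projective modules.

The \emph{numerator} of a module $M$ is $N(M)=D_0D_1^{-1}\ch M$, so that $N(\Delta(\lambda))=e^{\lambda+\rho}$. For $\cF$ the next lemma is a form of the reciprocity in \cite{GS}.

\begin{lemma}\label{pair}
If $P$ is projective in $\cC$, then $N(P)$ is a finite linear combination of the $E_\xi$, and $\dim\Hom(P,M)=\langle N(P),N(M)\rangle$ for all $M\in\cC$. In particular the $N(P_L)$ are linearly independent.
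\end{lemma}
\begin{proof}
We may assume that $P$ is a summand of $\Ind F$. We calculate $\Ext$ in the category of all weight modules. For $M\in\cO$ the space $\Ext^\bullet_{\mg}(P,M)$ is a summand of $\Ext^\bullet_{\mg_0}(F,M)$. So it is finite dimensional, and it is zero unless the central character of $F$ occurs in $M$. Its Euler characteristic $\eu(P,M)$ depends only on $\ch M$, and vanishes on $\Delta(\nu)$ and $K_\nu$ for all but finitely many $\nu$.

By Frobenius reciprocity for the dual Verma module, $\eu(P,\Delta(\nu))$ is the Euler characteristic of $H_\bullet(\mathfrak n^-,P)_\nu$. This is the coefficient of $e^{\nu+\rho}$ in $N(P)$. Therefore $N(P)$ is a finite sum, and it is $W$-antisymmetric because $D_1N(P)$ is. Expanding $\ch M$ in Verma characters gives $\eu(P,M)=|W|\langle N(P),N(M)\rangle$.

Fix a simple $L'\in\cC$ and put $u_L=\langle N(P_L),N(L')\rangle$. If $u_L\neq0$, then each type in $L$ has the central character of a type in $L'$. This holds for only finitely many $L$. We have $\Ind F=\bigoplus_LP_L^{\oplus[L:F]}$ and $N(\Ind F)=D_1E_\eta$, and multiplication by $D_1$ is self-adjoint. Hence, for every type $F$,
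\[
\sum_Lu_L[L:F]=\langle E_\eta,D_0\ch L'\rangle=[L':F].
\]
So $\sum u_L\ch L=\ch L'$, which gives $u_L=\dim\Hom(P_L,L')$.
\end{proof}

A weight $(a|b)$ is \emph{typical} if $a_i\ne\pm b_j$ for all $i,j$. This property depends only on the central character.

\begin{lemma}\label{typ}
The simple modules in $\cC$ with typical shifted highest weight are the $K_{\xi-\rho}$ with $\xi$ typical and strictly dominant, and with $\delta$-coordinates in $\iota+\mZ$ for $\cF$ and in $\iota+\hf+\mZ$ for $\cB$. They are projective and $N(K_{\xi-\rho})=E_\xi$.
\end{lemma}
\begin{proof}
Let $\xi$ be typical and $L=K_{\xi-\rho}\in\cC$. By the Jantzen sum formula \cite[Chapter 10]{Mu}, Verma modules with shifted highest weight in $W\xi$ only have composition factors with shifted highest weight in $W\xi$. So $N(L)$ is supported on $W\xi$. It is antisymmetric with highest term $e^\xi$, so $\xi$ is strictly dominant and $N(L)=E_\xi$. Hence $L$ is the only simple module of $\cC$ in its linkage class, and it is projective.

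Conversely, let $\xi$ be as stated. Since $D_1E_\xi\ne0$, there is a type $F$ with $\langle N(\Ind F),E_\xi\rangle\ne0$. Some composition factor of $\Ind F$ then has $e^\xi$ in its numerator, and by the first part it is $K_{\xi-\rho}$.
\end{proof}

A simple module is \emph{integral} if its shifted highest weight satisfies $a_i-b_j\in\mZ$ for all $i,j$. For a non-integral module none of these differences is an integer, so all weights in \eqref{pieri} are typical. Lemma \ref{typ} then gives the following.

\begin{theorem}\label{nonint}
If $K_\lambda\in\cF$ is not integral and $\lambda+\rho=(a|b)$, then $\mS\otimes K_\lambda\cong\bigoplus K_{(a'|b')-\rho}$, with the range of summation of \eqref{pieri}.
\end{theorem}

From now on all simple modules are integral.

\section{Irreducible highest weight representations and their diagrams}
\label{secDiag}

We attach to each category a number $\tau$ and a set $I$ of \emph{vertices}:
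\[
\tau=1-\iota,\quad I_\cF=\iota+\mN\quad\mbox{for }\cF,\qquad\quad\tau=\hf-\iota,\quad I_\cB=\iota-\hf+\mN\quad\mbox{for }\cB .
\]
Let $L\in\cC$ be simple with shifted highest weight $(a|b)$. All these coordinates lie in $\tau+\mZ$. For $d\geq1$, apply the odd reflections in $\epsilon_d-\delta_1,\dots,\epsilon_d-\delta_n$, in this order. The $j$-th one replaces the current $(a_d,b_j)$ by $(a_d+1,b_j-1)$ if $a_d+b_j=0$, and otherwise leaves the shifted highest weight unchanged. Let $a^*$ be the final value of $a_d$. We call $L$ \emph{positive} if $a^*>-\tau$, or if $d=0$.

For odd $m$ the root $\epsilon_d$ has become simple, so $a^*>0$ and $L$ is positive. For even $m$ the new positive system is stable under the automorphism $\sigma$ which negates $\epsilon_d$. Twisting by $\sigma$ negates $a^*$, so $L$ or $L^\sigma$ is positive.

\begin{lemma}\label{hook}
We have $a_1>\dots>a_d$, and $b$ satisfies \eqref{dom}. The module $L$ is positive if and only if every $p\in\tau+\mN$ with $p\le-a_d$ is one of the $b_j$.
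\end{lemma}
\begin{proof}
The last statement follows from the rule for odd reflections. The highest weight vector $v$ generates a type. This gives all the inequalities except $b_{n-1}>-b_n$ for $\cB$ and odd $m$. In that case the root vector for $-\delta_n$ maps $v$ to a non-zero $\mathfrak{sp}(2n)$-primitive vector, so $b_{n-1}+\hf>|b_n-\hf|$.
\end{proof}

\begin{definition}
A \emph{datum} is a triple $(A,B,s)$ with $s\in\mN$, $A\subset1-\tau+\mN$, $B\subset\tau+\mN$, $|A|=d-s$ and $|B|=n-s$. The datum of a positive module $L$, and of its twist $L^\sigma$, is given by
\[
A=\{a_i\mid a_i>-\tau\},\qquad Z=\{-a_i\mid a_i\le-\tau\},\qquad B=\{|b_1|,\dots,|b_n|\}\setminus Z,\qquad s=|Z| .
\]
\end{definition}

By Lemma \ref{hook}, $Z$ consists of the $s$ smallest elements of $(\tau+\mN)\setminus B$. So the shifted highest weight of a positive module is recovered by listing $A\cup(-Z)$ and $B\cup Z$ in decreasing order. The only ambiguity is the sign of $b_n$ when $\cC=\cB$ and $s=0$.

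A pair of subsets $A,B\subset I$ is drawn by placing the symbols $>$, $<$, $\times$ and $\circ$ on $A\setminus B$, on $B\setminus A$, on $A\cap B$ and on the other vertices. Its \emph{core} is the function $\chi={\bf 1}_A-{\bf 1}_B$. The vertices with $\times$ or $\circ$ are \emph{free}. For a simple module
\[
\chi(p)=\#\{i:|a_i|=p\}-\#\{j:|b_j|=p\},
\]
and this is determined by the central character. By a \emph{block} we mean the modules whose composition factors have a given core and whose weights lie in a given coset of the root lattice. There is one block for each core, except for $\cB$ with even $m$. There we have two, and both $\sigma$ and $b_n\mapsto-b_n$ exchange them.

A block is \emph{open} if the first vertex of $I$ is free and not positive; this vertex is then denoted by $*$. The other blocks are \emph{closed}. A simple module with $s=0$ in an open block has a \emph{sign}, namely that of $b_n$ for odd $m$ and that of $a^*$ for even $m$. Other simple modules have no sign. For $\cF$ with even $m$ the latter have $a^*=0$ and are fixed by $\sigma$. It follows that within a block a simple module is determined by its datum and its sign.

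The number $k=|A\cap B|+s$ is constant on a block. Let $U$ be the span of the square free monomials of degree $k$ in variables $z_p$ indexed by the free vertices. We identify a monomial with the pair $(A,B)$ which has the given core and has $\times$ at the variables of the monomial. Let $\cE$ be the span of the $E_\xi$ for which $\xi-\rho$ has the core and coset of the block. Define $\pi:U\to\cE$ by sending $(A,B)$ to the sum of the $E_{(a|b)}\in\cE$ with $\{|a_i|\}=A$ and $\{|b_j|\}=B$.

For a closed block $\pi$ is a bijection between the bases. For an open block $\pi$ kills the multiples of $z_*$ and sends each other monomial to a sum of two terms. These are distinguished by the sign of $b_n$ for odd $m$ and of $a_d$ for even $m$, and we write $\pi=\pi^++\pi^-$ accordingly.

\begin{definition}
A \emph{cup diagram} $c$ joins $2k$ free vertices in pairs by non-crossing cups and attaches a ray to each other free vertex, with no ray inside a cup. A cup may carry a dot if it is not inside another cup and has no ray to its left. We put
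\[
f_c=\prod_{{\rm undotted}\ p<q}(z_q+z_p)\prod_{{\rm dotted}\ p<q}(z_q-z_p)\ \in U .
\]
\end{definition}

The datum of $L$ determines a cup diagram $c_L$. Going from right to left, join each $\times$ by an undotted cup to the nearest unused $\circ$ on its right. Then join the first $2s$ unused free vertices in consecutive pairs by dotted cups.

In an open block, $*$ lies on a ray if $s=0$ and on a dotted cup if $s>0$. In the second case we let $\cD(L)$ consist of $c_L$ and the diagram obtained by erasing the dot of that cup; both have the same $\pi f_c$. In all other cases $\cD(L)=\{c_L\}$. Every cup diagram arises in this way from exactly one datum.

\section{The tensor product on the level of characters}
\label{secChar}

Let $A,B\subset I_\cF$ and $A',B'\subset I_\cB$ be finite sets with $|A|-|B|=|A'|-|B'|=d-n$, and let $\chi,\chi'$ be the two cores. Enumerate the four sets in decreasing order as $\alpha_i,\beta_j,\alpha_i',\beta_j'$. We write $(A,B)\to(A',B')$ if $|A|=|A'|$ and
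\[
\alpha_i'=\alpha_i\pm\hf\quad\mbox{for all }i,\qquad\quad\beta_1>\beta_1'>\beta_2>\beta_2'>\cdots .
\]

Regard $I_\cF\cup I_\cB$ as a half-line whose edges join vertices at distance $\hf$. We call $\chi$ and $\chi'$ \emph{compatible} if the edges can be labelled by $\mN$ so that the labels at each vertex $p$ add up to $1+\chi(p)$, respectively $1+\chi'(p)$. Such a labelling is unique.

List the free vertices of $\chi$ and $\chi'$ together in increasing order, and join the first to the second, the third to the fourth, and so on. We call these pairs the \emph{arcs}. An arc is a \emph{cap} if both ends lie in $I_\cF$, a \emph{cup} if both lie in $I_\cB$, and a \emph{line} otherwise. When $I_\cB$ is drawn on a row above $I_\cF$, the arcs do not cross.

\begin{lemma}\label{dimer}
We have $(A,B)\to(A',B')$ if and only if the cores are compatible, each line joins equal symbols, and each cup and cap joins different symbols. For compatible cores the arcs are the maximal paths of edges with label $1$, and the inner vertices of these paths carry $>$.
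\end{lemma}
\begin{proof}
The condition on $A$ and $A'$ says that $A\cup A'$ is a disjoint union of edges. Given this, the condition on $B$ and $B'$ says that the complement of $B\cup B'$ is a disjoint union of edges, because the half-line starts in $I_\cB$. Label each edge by the number of these two matchings which contain it. This is a labelling as required.

Conversely, suppose that the labelling exists. The sum at a vertex is at most $2$, and it is $1$ exactly at the free vertices. This proves the second statement. The labelling comes from two matchings precisely when the edges with label $2$ belong to both and the edges of each arc belong alternately to one and to the other. An end of an arc carries $\times$ if its edge is in the first matching, and $\circ$ otherwise. Lines have odd length, while cups and caps have even length. This proves the first statement.
\end{proof}

Now fix a block of $\cF$ with core $\chi$, the \emph{source}, and a block of $\cB$ with core $\chi'$, the \emph{target}. Let $T$ be the functor $\mS\otimes-$ on the source, followed by projection to the target. We also write $T:\cE\to\cE'$ for the corresponding part of \eqref{pieri}, so that $N(TP)=TN(P)$ for projective $P$.

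By Lemma \ref{dimer}, $T=0$ unless the cores are compatible. If they are, let $t:U\to U'$ send $(A,B)$ to the sum of all $(A',B')$ with core $\chi'$ and $(A,B)\to(A',B')$. Then
\begin{equation}\label{Tt}
T\pi=\pi t,\qquad\mbox{and}\qquad T\pi^\pm=\pi^\pm t\quad\mbox{if the source is open.}
\end{equation}
Indeed, the only pairs $(A',B')$ which do not come from a term of \eqref{pieri} are those with $\times$ at $*$. For odd $m$ both signs of $b_n'$ occur in \eqref{pieri}. For even $m$ the sign of $b_n'$ is fixed by the coset, while $a_d'$ takes both signs if $a_d=0$ and has the sign of $a_d$ otherwise. Note that an open source forces an open target, and that the two vertices $*$ are then joined by a line.

Transposes with respect to the monomials and the $E_\xi$ are denoted by $\top$.

\begin{lemma}\label{glue}
Glue a cup diagram $c$ of the source to the arcs. If two rays of $c$ become joined, or a closed loop has an odd number of dots, then $tf_c=0$. Otherwise $tf_c=2^jf_{c'}$, where $j$ is the number of loops and $c'$ is obtained by erasing the loops, erasing dots on rays and reducing the dots on each cup modulo $2$. The same rule calculates $t^\top$ on cup diagrams of the target.
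\end{lemma}
\begin{proof}
Number the free vertices of each row $1,2,\dots$. Give vertex number $i$ the value $\kappa=(-1)^{i-1}$ if it carries $\circ$ and $\kappa=(-1)^i$ if it carries $\times$. The left end of a dotted cup has an odd number. So $f_c$ is the sum of all placements of symbols with $\circ$ on rays and different symbols at the ends of each cup, with a factor $\kappa$ for each dot.

Cups and caps join numbers of opposite parity, and lines join numbers of equal parity. By Lemma \ref{dimer}, $\kappa$ is therefore constant on each component of the glued diagram. A component joining two rays of $c$ admits no placement. A loop admits two, with opposite $\kappa$. Finally, a component with a dot borders the leftmost region. If it is not a loop, it is therefore a cup which may carry a dot, or it is the first ray. The first ray has an odd number, so $\kappa=1$ on it.
\end{proof}

The next lemma allows us to pass from projective modules to simple modules.

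\begin{lemma}\label{adj}
For each projective $Q$ in the target there is a projective $T^*Q$ in the source such that $\dim\Hom(T^*Q,M)=\dim\Hom(Q,TM)$ for all $M$ in the source. If $T^\top N(Q)$ is a linear combination of numerators of projective modules, then $N(T^*Q)=T^\top N(Q)$.
\end{lemma}
\begin{proof}
A given type $F'$ occurs in $TL$ for only finitely many simple $L$ in the source. Indeed, such an $L$ contains a type $F$, with shifted highest weight $\eta$, for which $F'\subset\mS\otimes F$. By \eqref{pieri} all coordinates of $\eta$ except that of $\delta_1$ are bounded. Since $P_L$ is a summand of $\Ind F$, some term of $D_1E_\eta$ has core $\chi$. This bounds the remaining coordinate.

So $T^*Q=\bigoplus_LP_L^{\oplus\dim\Hom(Q,TL)}$ is a finite sum, and it has the first property by exactness. By Lemma \ref{pair}, $N(T^*Q)-T^\top N(Q)$ is orthogonal to all $N(P_L)$. If it lies in their span it is zero, since the pairing is positive definite.
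\end{proof}

\section{Projective covers}
\label{secProj}

For a vertex $p\ge0$, let $\theta_p$ be the functor which tensors a module of core $\chi$ with $V$ and projects to the core $\chi-{\bf 1}_{\{p\}}+{\bf 1}_{\{p+1\}}$. Let $\theta_p^*$ be its two-sided adjoint. Their action on $\cE$ is read off from $\ch V\cdot E_\xi=\sum_\nu E_{\xi+\nu}$, where $\nu$ runs over the weights of $V$ and $E$ is extended antisymmetrically.

Let $L$ be simple with shifted highest weight $\xi=(a|b)$. Let $Y\in\End(V\otimes L)$ be half the difference of the quadratic Casimir operators of $V\otimes L$ and of $L$. On a subquotient with shifted highest weight $\xi+\nu$ it acts by $(\xi,\nu)+\hf(\nu,\nu)$. So $\theta_pL$ is its generalized eigenspace for $p+\hf$. The Perelomov--Popov formula for $\osp$, see \cite{Sch} and \cite[Appendix]{KY}, gives the partial supertrace of the resolvent of $Y$. In our normalization it reads
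\begin{equation}\label{PP}
1+\frac{u}{u-\hf}\,{\rm str}_V(u-Y)^{-1}=\frac{R(u+\hf)}{R(u-\hf)},\qquad R(u)=u^{m-2d}\,\frac{\prod_i(u^2-a_i^2)}{\prod_j(u^2-b_j^2)} .
\end{equation}
We use its poles to bound the minimal polynomial of $Y$ from below; compare \cite{SW}.

\begin{lemma}\label{cas}
If $L$ has $>$ at $p$ and $<$ at $p+1$, then $Y$ is not semisimple on $\theta_pL$. If $L$ has $>$ at $0$ and the vertex $1$ is free, then $\theta_0L\ne0$.
\end{lemma}
\begin{proof}
The symbol $>$ occurs at $0$ only for even $m$. By \eqref{PP}, the supertrace has a double pole at $p+\hf$ in the first case and a simple pole at $\hf$ in the second.
\end{proof}

For $\cF$ the following theorem is due to Gruson and Serganova \cite{GS}, in different notation.

\begin{theorem}\label{proj}
In each block of $\cF$ or $\cB$, every datum with the core of the block belongs to a simple module $L$, and both signs occur when there is a sign. We have $N(P_L)=\pi^\pm f_{c_L}$ if $L$ has sign $\pm$, and $N(P_L)=\pi f_{c_L}$ if $L$ has no sign.
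\end{theorem}
\begin{proof}
By Lemma \ref{pair}, projective modules are determined by their numerators. We start with two observations.

(i) Let $\theta$ be $V\otimes-$ followed by projection to a block, with adjoint $\theta^*$. By adjunction $\theta^*$ kills no non-zero summand of $\theta P_L$. So if $\theta^*\theta P_L\cong P_L$, then $\theta P_L=P_{L'}$ for a simple $L'$, and $\theta L\ne0$. Then $L'$ is a quotient of $\theta L$, and by self-duality also a submodule.

(ii) Let $p>0$ and let $L'$ be a simple submodule of $\theta_pL$ or $\theta_p^*L$. By Lemma \ref{prim}, for every positive system the shifted highest weights of $L$ and $L'$ differ in one coordinate, whose absolute value changes between $p$ and $p+1$. No coordinate changes sign. Hence positivity, the number $s$ and the sign are preserved, and $A$ and $B$ change only inside $\{p,p+1\}$.

We treat $\cF$ first and then $\cB$, each by induction on $k$. The case $k=0$ is Lemma \ref{typ}.

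\medskip\noindent\emph{Step 1: moving the core.} Suppose that $p>0$ and that exactly one of $p,p+1$ is free. One of $\theta_p,\theta_p^*$ acts on $\cE$ by exchanging the symbols at these vertices, and its adjoint acts as the inverse. By (i) and (ii), the theorem for a datum is equivalent to the theorem for the datum with these two symbols exchanged.

\medskip\noindent\emph{Step 2: the datum contains a $\times$.} Let $p$ be the position of the last $\times$. By Step 1 we may assume that $p+1$ carries $\circ$. Replace these two symbols by $>$ and $<$. By induction this gives a simple module $L=K_\lambda$, with the sign under consideration, and we may assume that $L$ is positive. On its block $\theta_p$ acts as multiplication by $z_p+z_{p+1}$ and $\theta_p^*\theta_p$ acts as $2$. So $\theta_pP_L$ has the required numerator.

By Lemma \ref{cas}, the endomorphism $Y-p-\hf$ of $\theta_pL$ is not zero. Its image lies in the radical. A simple quotient $L'$ of the image is therefore a quotient of $\theta_pL$ with $[\theta_pL:L']\ge2$. Hence $P_{L'}$ is a summand of $\theta_pP_L$, and $\theta_p^*P_{L'}$ already contains $P_L^{\oplus2}\cong\theta_p^*\theta_pP_L$. By (i), $\theta_pP_L=P_{L'}$.

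By (ii), $L'$ has $\times\circ$ or $\circ\times$ at $p,p+1$. In the second case its highest weight would be $\lambda+\epsilon_i$, where $a_i=p$. But $\theta_p\Delta(\lambda)$ is filtered by $\Delta(\lambda+\epsilon_i)$ and by Verma modules with lower highest weights $\lambda-\epsilon_{i'}$ or $\lambda\pm\delta_j$. So $K_{\lambda+\epsilon_i}$ occurs at most once in $\theta_pL$, and the first case holds.

\medskip\noindent\emph{Step 3: $s=k$.} By Step 1 we may assume that the symbols $>$ and $<$ at positive vertices are far to the right and far apart. There are four cases.

(a) \emph{$\cF$ with $m$ odd.} Let $L_1$ have the same core, a $\times$ at $\hf$ and $s=k-1$; it is covered by Step 2. Let $\theta$ be $V\otimes-$ followed by projection to the same block. It acts by $z_{1/2}\mapsto-z_{1/2}$, so it puts a dot on the first cup of $c_{L_1}$. By (i), $\theta P_{L_1}=P_L$, with the required numerator, and $L\ne L_1$. By Lemma \ref{prim}, the shifted highest weight of $L$ arises from that of $L_1$ by negating a coordinate $\hf$. Since $b_n>0$, this is one of the $a_i$. So $L$ has the required datum.

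(b) \emph{$\cF$ with $m$ even, open block.} Let $L$ have $>$ at $0$, $<$ at $1$ and $s=k-1$, and the given core elsewhere. On its block $\theta_0\pi f=\pi(z_1f)$ and $\theta_0^*\theta_0=2$. The argument of Step 2 shows that $\theta_0P_L=P_{L'}$, and that $L'$ does not arise by changing the coordinate $a_i=0$ to $1$. The coordinate $b_n=1$ cannot become $0$. So $a_i$ becomes $-1$, which gives the required datum.

(c) \emph{$\cF$ with $m$ even, closed block.} Let $L_1$ have the same core, a $\times$ at $1$ and $s=k-1$. Let $L'$ have $s=k$ and the core in which $>$ is moved from $0$ to $1$. With $f=(z_4-z_3)\cdots(z_{2k}-z_{2k-1})$, the previous steps give
\[
N(P_{L_1})=\pi((z_2+z_1)f),\qquad N(P_{L'})=\pi(z_2f),\qquad N(\theta_0^*P_{L'})=2\pi(z_2f).
\]
Here $\theta_0$ acts by setting $z_1=0$, so $\theta_0P_{L_1}=P_{L'}$. By Lemma \ref{cas}, $\theta_0$ kills no non-zero module of the block. Hence $L'$ is a quotient of $\theta_0L_1$, and by adjunction $\theta_0^*P_{L'}=P_{L_1}\oplus Q$. Then $N(Q)=\pi((z_2-z_1)f)$ and $\theta_0Q=P_{L'}$. So $Q=P_L$ for a simple $L\ne L_1$ with $L'\subset\theta_0L$. By Lemma \ref{prim}, the shifted highest weight of $L$ arises from that of $L'$ by changing a coordinate $a_i=\pm1$ to $0$. Changing $-1$ gives $L_1$, and changing $1$ gives the required datum.

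(d) \emph{$\cB$.} Let $(A',B',k)$ be the datum, and let $L=K_\lambda\in\cF$ have datum $(A'-\hf,B'+\hf,k)$. The composition factor $K_{\lambda+\omega}$ of $\mS\otimes L$ has datum $(A',B',k)$. Take its block as the target; for even $m$ the other block follows by applying $\sigma$. All arcs are lines, so by \eqref{Tt} the module $Q=TP_L$ has the required numerator.

Lemma \ref{adj} gives $T^*Q=P_L$, unless the source is closed and the target is open. In that case $m$ is odd and $T^*Q=P_L\oplus P_{L_1}$, with $L_1$ as in (a), and $\Hom(P_{L_1},P_L)=0$ by Lemma \ref{pair}. A non-zero summand $Q'$ of $Q$ has $\Hom(T^*Q',P_L)\ne0$, so in either case $T^*Q'$ contains $P_L$. Therefore $Q$ is indecomposable. As $\dim\Hom(Q,TL)=1$, the module $TL$ is a self-dual quotient of $Q$ in which the top occurs once. So it is simple, and $TL=K_{\lambda+\omega}$ is the top of $Q$.
\end{proof}

\section{Decomposition of the tensor products}
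\label{secDec}

Suppose that the cores of source and target are compatible. For cup diagrams $c'$ of the target and $c$ of the source, put $\gamma(c',c)=2^j$ if the rule of Lemma \ref{glue} turns $c'$ into $c$ with $j$ loops, and $\gamma(c',c)=0$ otherwise. Thus $t^\top f_{c'}=\sum_c\gamma(c',c)f_c$.

\begin{theorem}\label{mult}
Let $L\in\cF$ and $L'\in\cB$ be integral simple modules. Then $[\mS\otimes L:L']=0$ if their cores are not compatible or if they have opposite signs. Otherwise
\[
[\mS\otimes L:L']=\begin{cases}
\sum_{c'\in\cD(L')}\gamma(c',c_L)&\mbox{if the block of $L$ is closed,}\\[1mm]
\sum_{c\in\cD(L)}\gamma(c_{L'},c)&\mbox{if the block of $L$ is open.}
\end{cases}
\]
Every non-zero multiplicity is a power of $2$.
\end{theorem}
\begin{proof}
We calculate $T^\top N(P_{L'})$ using \eqref{Tt} and Theorem \ref{proj}. For a closed source we have $T^\top=\pi t^\top\pi^\top$ and $\pi^\top N(P_{L'})=\sum_{c'\in\cD(L')}f_{c'}$. For an open source we have $T^\top\pi^\pm=\pi^\pm t^\top$, and a ray at $*$ remains a ray at $*$. In both cases Lemma \ref{glue} expresses $T^\top N(P_{L'})$ in terms of numerators of projective covers, and the coefficient of $N(P_L)$ is the stated number. By Lemma \ref{adj} it equals $\dim\Hom(P_{L'},TL)=[\mS\otimes L:L']$. Each sum has at most two terms, and two non-zero terms have the same number of loops.
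\end{proof}

\begin{definition}\label{move}
Let $(A,B,s)$ be a datum for $\cF$ and let $p_0=\iota-\hf$ be the first vertex of $I_\cB$. A \emph{move} is a pair $A',B'\subset I_\cB$ with $(A,B)\to(A',B')$ such that
\begin{itemize}
\item the vertex $p_0$ does not carry $>$, and for even $m$ it does not carry $<$ either;
\item each cup and each cap among the arcs has $\times$ at its left end.
\end{itemize}
Its \emph{result} is the datum $(A'\setminus\{p_0\},B'\setminus\{p_0\},s+1)$ if $p_0$ carries $\times$, and the datum $(A',B',s)$ otherwise.
\end{definition}

\begin{theorem}\label{main}
Let $L$ be an integral finite dimensional simple $\osp$-module. Then
\[
\mS\otimes L\ \cong\ \bigoplus_{L'}X(L'),
\]
where $L'$ runs without repetition over the simple modules of $\cB$ whose datum is the result of a move of the datum of $L$, and which have the sign of $L$ if $L$ has a sign. The module $X(L')$ is self-dual and indecomposable, with socle and top isomorphic to $L'$. If there are $r$ cups among the arcs of the move, then
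\[
[X(L'):L']=\dim\End_\mg X(L')=2^r .
\]
In particular $X(L')$ is simple if and only if $r=0$.
\end{theorem}

For even $m$, the summands of $\mS^+\otimes L$ and $\mS^-\otimes L$ are told apart by the coset of their weights, and every move contributes to both.

\begin{proof}
Fix a target. Suppose that $TL\ne0$. By Theorem \ref{mult} the cores are compatible, and the ends of each cap are joined by an undotted cup in a diagram of $\cD(L)$. Caps do not end at $*$, so each cap reads $\times\circ$ in the datum of $L$. By Lemma \ref{dimer} there is then exactly one move with core $\chi'$: copy the symbols along the lines and put $\times\circ$ on the cups.

Conversely, suppose that there is a move with core $\chi'$, with $l$ caps and $r$ cups. The caps close up $l$ undotted cups of $c_L$, so $tf_{c_L}=2^lf_{c'}$. Here $c'$ arises from $c_L$ by deleting those $l$ cups, transporting the rest along the lines and inserting $r$ undotted cups. The left ends of the undotted cups of $c'$ are the elements of $A'\cap B'$, so $c'$ belongs to the result of the move. By \eqref{Tt} and Theorem \ref{proj},
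\begin{equation}\label{TP}
TP_L\cong\bigoplus_{L'}P_{L'}^{\oplus2^l},
\end{equation}
where $L'$ runs over those modules in the statement which lie in the target. There is one such module, or there are two, $L^+$ and $L^-$, with opposite signs.

We have $\gamma(c',c_L)=2^r$. If $\cD(L')$ contains a second diagram, then gluing it to the arcs produces a loop with one dot or a diagram which differs from $c_L$ in a dot. So Theorem \ref{mult} gives $[TL:L']=2^r$.

The module $TL$ is a self-dual quotient of \eqref{TP}. So its top and its socle involve only the modules $L'$, and by Lemma \ref{prim} each occurs at most once. If there is one $L'$, we put $X(L')=TL$. If there are two, let $X(L^\pm)$ be the sum of the images of all maps $P_{L^\pm}\to TL$. These submodules are non-zero and their sum is $TL$. The numerators of $P_{L^+}$ and $P_{L^-}$ are orthogonal, so $X(L^\pm)$ has no composition factor $L^\mp$. Hence its socle is $L^\pm$ and the sum is direct. Its top is $L^\pm$ as well, and it is self-dual by the Krull--Schmidt theorem. A module with top and socle $L'$ is simple exactly when $L'$ occurs once in it.

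It remains to count endomorphisms. In the datum of $L$ replace the symbols $\times\circ$ on each cap by $><$, and keep $s$ and the sign. This gives a simple module $L_0$. Its core is compatible with $\chi'$: replace the labels $1,1,\dots,1,1$ along each cap by $2,0,\dots,2,0$. The new arcs are the old ones without the caps, and $(A',B')$ is also a move for $L_0$. Let $T_0$ and $t_0$ be the corresponding maps. By \eqref{TP}, $T_0P_{L_0}$ is a projective cover of $TL$.

We claim that $\Hom(T_0P_M,TL)=0$ for every simple $M\ne L_0$ with $\Hom(P_M,P_{L_0})\ne0$. By Lemma \ref{adj}, the dimension of this space is the coefficient of $N(P_L)$ in $T^\top T_0N(P_M)$. The map $t^\top t_0$ multiplies by $2^r$ and inserts an undotted cup at each cap. This proves the claim unless the source is closed and the target is open. In that case $T^\top T_0\pi=\pi t^\top(1+\zeta)t_0$, where $\zeta$ negates $z_*$. If $*$ lies on a cup among the arcs, then $t^\top\zeta t_0=0$. If it lies on a line, then $\zeta t_0=t_0\zeta_0$, where $\zeta_0$ negates the variable of the first free vertex. So a non-zero coefficient requires that $c_M$ and $c_{L_0}$ differ in just one dot. Then $f_{c_M}$ and $f_{c_{L_0}}$ are orthogonal, which contradicts $\Hom(P_M,P_{L_0})\neq0$. This proves the claim.

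Since $L_0$ has no self-extensions, the radical of $P_{L_0}$ is a quotient of a sum of such $P_M$. Hence every map $T_0P_{L_0}\to TL$ factors through $T_0L_0$. In particular there is a surjection $T_0L_0\to TL$. It is injective, because each $L'$ occurs $2^r$ times on both sides and the socle of $T_0L_0$ consists of the $L'$. So $\End(TL)\cong\bigoplus_{L'}\Hom(P_{L'},TL)$, which gives $\dim\End X(L')=2^r$.
\end{proof}

\begin{theorem}\label{crit}
Let $L$ be an integral finite dimensional simple module with datum $(A,B,s)$. Then $\mS\otimes L$ is completely reducible if and only if no element of $A\setminus B$ is smaller than an element of $B$. For even $m$ the same holds for each of $\mS^\pm\otimes L$.
\end{theorem}
\begin{proof}
By Theorem \ref{main}, complete reducibility fails exactly when some move has a cup. Suppose that there is one, with left end $q$. By Lemma \ref{dimer}, $q+\hf\in A\setminus B$. Since $q\in B'$, the interlacing gives an element of $B$ larger than $q$, and hence larger than $q+\hf$.

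Conversely, let $p\in A\setminus B$ and $v=\max B>p$. Label the edges to the left and to the right of each $u\in I_\cF$ by
\[
\begin{array}{llll}
(1,1)&\mbox{if $u$ carries $>$},\qquad&(0,1)&\mbox{if $u$ is free and $p<u\le v$},\\
(0,0)&\mbox{if $u$ carries $<$},&(1,0)&\mbox{for the other free $u$}.
\end{array}
\]
The sums at the vertices of $I_\cB$ define a core $\chi'$ which is compatible with $\chi$ and satisfies the first condition of Definition \ref{move}. No arc has $v$ as an inner vertex. Hence the arc through $p$ has no end in $I_\cF$, so it is a cup. For the same reason a cap must have its left end at $v$, and then it reads $\times\circ$. Copying the symbols along the lines and putting $\times\circ$ on the cups gives a move with a cup.
\end{proof}

\begin{remark}{\rm
For the weights in \cite[Theorem 11]{Co}, the set $B$ is an initial segment of $\tau+\mN$, and it is empty if $0\in A$. So Theorem \ref{crit} gives the complete reducibility found there. By \cite[Lemma 3]{Co}, the module $\mS\otimes K_{k\epsilon_1+l\epsilon_2}$ is completely reducible for odd $m$ unless $k+l=2+2n-2d$. If this equality holds and $l\ge1$, then $a_2=-a_1$, so $a_1\in A\setminus B$, while $a_1+l\in B$. So complete reducibility does fail in all these cases.}
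\end{remark}

\begin{remark}{\rm
As an example, take the adjoint representation $K_{\epsilon_1+\epsilon_2}$ of $\mathfrak{osp}(4|2)$. Its shifted highest weight is $(1,0|1)$ and its datum is $(\{1,0\},\{1\},0)$. There are two moves. The first is $(\{\hf,-\hf\},\{-\hf\})$, which has only lines. The second is $(\{\tfrac32,-\hf\},\{-\hf\})$, which has the cup $(-\hf,\hf)$ and the cap $(1,2)$. Therefore
\[
\mS^+\otimes K_{\epsilon_1+\epsilon_2}\cong\mS^+\oplus X(K^\sigma_{\epsilon_1+\omega}).
\]
By Theorem \ref{mult} the second summand has length four. Between its top and its socle lie $K_{\epsilon_1+\epsilon_2+\omega}$ and $K^\sigma_{\epsilon_1+\epsilon_2-\delta_1+\omega}$. By \cite[Theorem 7]{Co} this tensor product has only three independent primitive vectors, so \cite[Theorem 5]{Co} applies. The quotient called $P/V$ there has length two here. This gives a negative answer to the question in \cite[Section 9]{Co} whether that quotient is always irreducible.}
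\end{remark}

\section{Conclusion}
\label{secCon}

Theorems \ref{nonint}, \ref{mult}, \ref{main} and \ref{crit} give the composition factors, the socle, the indecomposable summands and the condition for complete reducibility of $\mS\otimes L$, for every finite dimensional simple $\osp$-module $L$. The highest weights can be converted to the standard root system by odd reflections, as in \cite[Section 4]{Co}.

We have not determined the Loewy layers of $X(L')$, nor the multiplication in its endomorphism algebra. The analogy with \cite{BS} suggests that the Loewy length is $2r+1$ and that the algebra is $\mathbb{C}[u_1,\dots,u_r]/(u_1^2,\dots,u_r^2)$. Neither statement is proved here.

\end{document}
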